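\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\M}{\mathcal{M}^{+}(\Omega)}
\newcommand{\Mb}{\mathcal{M}^{+}_{b}(\Omega)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}

\title[$(1,q)$-inequalities without symmetry]{Weighted norm inequalities of $(1,q)$-type without symmetry, and uniqueness for sublinear equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<q<1$. Quinn and Verbitsky proved that the inequality
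$$\Vert \G\nu\Vert_{L^q(\sigma)}\le \varkappa\,\Vert\nu\Vert$$
for positive measures $\nu$ is equivalent to the existence of a positive $u\in L^q(\sigma)$ with $u\ge \G(u^q d\sigma)$, if the kernel is lower semicontinuous, quasi-symmetric, and satisfies the weak maximum principle. We determine all Borel kernels for which this equivalence holds. It holds with constants independent of $\sigma$ if and only if the adjoint kernel satisfies the weak maximum principle. In that case we find the best constant and show that the solution in $L^q(\sigma)$ is unique.

Under the domination principle we obtain two-sided pointwise estimates and uniqueness for all positive solutions. This applies to $(-\Delta)^{\alpha/2}u=\sigma u^q+\mu$, $0<\alpha\le2$, in every domain with a Green function.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation, for $0<q<1$, between the inequality
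\begin{equation}\label{strong}
\Vert \G\nu\Vert_{L^q(\sigma)}\le \varkappa\,\Vert\nu\Vert,\qquad \G\nu(x)=\int_\Omega G(x,y)\,d\nu(y),
\end{equation}
for finite positive measures $\nu$ of mass $\Vert\nu\Vert$, and the equation
\begin{equation}\label{eq}
u=\G(u^q d\sigma).
\end{equation}
When $G$ is a Green function, \eqref{eq} is the Dirichlet problem for $-\Delta u=\sigma u^q$.

Quinn and Verbitsky (\cite[Theorem 2.3]{QV1}, proved in \cite{QV2}) showed that \eqref{strong} holds exactly when \eqref{eq} has a positive supersolution in $L^q(\sigma)$. Their kernel is lower semicontinuous, quasi-symmetric, and satisfies the weak maximum principle. These hypotheses are kept in the later treatments \cite{V1}, \cite{V2}.

We show that only the weak maximum principle for the \emph{adjoint} kernel matters. If it holds with constant $h$, then the equivalence is true, the positive solution $u\in L^q(\sigma)$ is unique, and the least constant in \eqref{strong} satisfies
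\begin{equation}\label{two-sided}
\Vert u\Vert_{L^q(\sigma)}^{1-q}\le \varkappa\le h\,(1-q)^{-1/q}\,\Vert u\Vert_{L^q(\sigma)}^{1-q}
\end{equation}
(Theorem \ref{strong-thm}). Both constants are sharp. Conversely, an upper bound of this form for supersolutions forces the principle (Theorem \ref{converse-thm}). If no control of constants is required, the kernels for which the equivalence holds are exactly those satisfying a maximum principle with a remainder term (Theorem \ref{all-thm}). We also remove quasi-symmetry from the energy criterion for the weak-type inequality (Theorem \ref{weak-thm}).

We then turn to solutions which need not belong to $L^q(\sigma)$. Verbitsky \cite{V1} proved matching pointwise bounds and uniqueness for quasi-metrically modifiable kernels, which covers bounded uniform domains. The uniqueness theorem for bounded solutions in the recent paper \cite{SHS} likewise assumes a bounded uniform domain or a uniform cone. We need no assumption on the domain. For every Green function of the Laplacian, \eqref{eq} has at most one positive solution, and
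$$(1-q)^{\frac1{1-q}}\,\N\sigma\le u\le \N\sigma,\qquad
\N\sigma(x)=\sup_s\Big(\int_\Omega G(x,y)\,s(y)^q\,d\sigma(y)\Big)^{\frac1{1-q}},$$
where $s$ runs over the nonnegative superharmonic functions with $s(x)\le1$. This is a case of Theorem \ref{point-thm}, which allows arbitrary data and uses only a weak domination principle. That principle is also necessary for such estimates.

As in \cite{CV}, \cite{V1}, the existence criteria are expressed through best constants in $(1,q)$-inequalities. We do not give an explicit test on $\sigma$ for the finiteness of these constants.

\section{Integral Operators}

\subsection{Maximum Principles and Duality}
Let $\Omega$ be a locally compact Hausdorff space with a countable base. A \emph{kernel} is any Borel function $G\colon\Omega\times\Omega\to[0,+\infty]$. We write $\M$ for the $\sigma$-finite positive Borel measures, $\Mb$ for the finite ones, and $\omega_E$ for the restriction of $\omega$ to $E$. The adjoint kernel is $G^*(x,y)=G(y,x)$, and $\G^*\lambda$ is the corresponding potential. Tonelli's theorem gives $\int\G\omega\,d\lambda=\int\G^*\lambda\,d\omega$. The kernel is \emph{quasi-symmetric} if $G^*\le aG$ for some constant $a$.

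We say that $G^*$ satisfies the \emph{weak maximum principle} with constant $h\ge1$ if, for $\lambda\in\Mb$,
\begin{equation}\label{wmp}
\G^*\lambda\le1\quad\lambda\text{-a.e.}\quad\Longrightarrow\quad \G^*\lambda\le h\quad\text{in }\Omega.
\end{equation}
This is equivalent to the definition in \cite{QV1}, where the hypothesis is imposed on the whole support of $\lambda$. To see this, restrict $\lambda$ to compact subsets of $\{\G^*\lambda\le1\}$ and use monotone convergence. If \eqref{wmp} is required only for $\lambda\ll\rho$, where $\rho\in\M$ is given, we say that the principle holds \emph{relative to} $\rho$.

In \cite{QV2}, symmetry is needed to produce equilibrium measures by minimizing energy. The next lemma replaces that step. It is modelled on Kishi's existence theorem for non-symmetric kernels, and on his use of it to pass between a kernel and its adjoint \cite{K}. Kishi assumes lower semicontinuity and the continuity principle. A penalization lets us avoid both.

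\begin{lemma}\label{dual}
Let $G$ be any kernel, and let $m,v\colon\Omega\to[0,+\infty]$ be Borel functions. Suppose $\omega\in\M$ satisfies $\G\omega<v$ $\omega$-a.e., and let $0\le A<\int m\,d\omega$. Then there exists $\lambda\in\Mb$ such that
$$\lambda\ll\omega,\qquad \G^*\lambda<m\quad\lambda\text{-a.e.},\qquad \int v\,d\lambda>A.$$
\end{lemma}

\begin{proof}
We have $\G\omega<\infty$ and $v>0$ $\omega$-a.e. By monotone convergence there are a number $M>0$ and a Borel set $F$ with $\omega(F)<\infty$ such that
$$\G\omega\le\min(v,M)\ \text{ and }\ v\ge1/M\ \text{ on }F,\qquad \int_F g\,d\omega>A,$$
where $g=\min(m,M)$. Fix $k$ so large that $\int_Fg\,d\omega>(1+M/k)A$.

Let $X$ be the closed convex set $\{f\in L^1(\omega_F)\colon 0\le f\le kM\}$, and put $Tf=\G^*(f\,d\omega_F)$. Since $\G\omega\le M$ on $F$, we have $G\in L^1(\omega_F\times\omega_F)$. Approximate $G$ in this space by finite linear combinations of indicators of rectangles. This shows that $T\colon X\to L^1(\omega_F)$ is a uniform limit on $X$ of bounded operators of finite rank. So $T$ is continuous on $X$, and $T(X)$ is relatively compact. Schauder's fixed point theorem now gives $f\in X$ with
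$$f=k\,(g-Tf)_+\quad\omega_F\text{-a.e.}$$
Set $d\lambda=f\,d\omega_F$. Then $\G^*\lambda<g\le m$ $\lambda$-a.e., and $g\le\G^*\lambda+f/k$ $\omega_F$-a.e. Hence
$$\int_Fg\,d\omega\le\int\G\omega\,d\lambda+\frac{\Vert\lambda\Vert}{k}\le\Big(1+\frac Mk\Big)\int v\,d\lambda,$$
and the choice of $k$ finishes the proof.
\end{proof}

The following proposition identifies $h$ with the norm of a weak-type $(1,1)$ operator. For quasi-symmetric kernels, part (i) is due to Quinn and Verbitsky \cite{QV2}, with a constant depending on $a$ as well.

\begin{prop}\label{ratio}
Let $\rho\in\M$ and $h\ge1$.
\begin{enumerate}
\item[(i)] If $G^*$ satisfies the weak maximum principle relative to $\rho$ with constant $h$, then for all $\omega\in\M$ with $\omega\ll\rho$,
\begin{equation}\label{weak11}
\omega(\{\G\nu>t\,\G\omega\})\le h\,\Vert\nu\Vert/t,\qquad \nu\in\Mb,\quad t>0.
\end{equation}
\item[(ii)] Otherwise there are $y\in\Omega$ and $\omega\in\Mb$, with bounded density with respect to $\rho$, such that
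$$\G\omega<G(\cdot,y)\quad\omega\text{-a.e.},\qquad\Vert\omega\Vert>h.$$
In particular, \eqref{weak11} fails for $\nu=\delta_y$ and $t=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may take $t=1$. Let $E=\{\G\nu>\G\omega\}$ and $0\le A<\omega(E)$. Apply Lemma \ref{dual} to $\omega_E$, with $m=1$ and $v=\G\nu$. The resulting measure $\lambda$ has $\G^*\lambda\le h$ everywhere, so
$$A<\int\G\nu\,d\lambda=\int\G^*\lambda\,d\nu\le h\Vert\nu\Vert.$$

(ii) After multiplying a counterexample to \eqref{wmp} by a constant slightly less than $1$, we have $\lambda\ll\rho$ and $y\in\Omega$ with $\G^*\lambda<1$ $\lambda$-a.e. and $\int G(x,y)\,d\lambda(x)>h$. Apply Lemma \ref{dual} to the kernel $G^*$ and the measure $\lambda$, with $v=1$, $m=G(\cdot,y)$ and $A=h$. This gives $\omega\ll\rho$ with the two stated properties. They persist when $d\omega/d\rho$ is truncated at a high enough level.
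\end{proof}

We shall combine \eqref{weak11} with Kolmogorov's inequality. If $\tau\in\Mb$, $\phi\ge0$, and $\tau(\{\phi>t\})\le B/t$ for all $t>0$, then
\begin{equation}\label{kolm}
\int\phi^q\,d\tau\le\int_0^\infty q\,t^{q-1}\min\big(\Vert\tau\Vert,B/t\big)\,dt=\frac{B^q\,\Vert\tau\Vert^{1-q}}{1-q}.
\end{equation}

\subsection{Strong-Type $(1,q)$-Inequality}
From now on $0<q<1$. For $\sigma\in\M$, let $\varkappa(\sigma)\in[0,+\infty]$ be the least constant in \eqref{strong}. A Borel function $u\ge0$ with $0<u<\infty$ $\sigma$-a.e. is a \emph{positive supersolution} if $u\ge\G(u^qd\sigma)$ $\sigma$-a.e., and a \emph{positive solution} if equality holds $\sigma$-a.e. By changing $u$ on a null set one can make either relation hold everywhere. Uniqueness always means uniqueness $\sigma$-a.e.

A positive solution can exist only if $\G\sigma>0$ $\sigma$-a.e. For quasi-symmetric kernels this is the non-degeneracy condition of \cite{QV1}.

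\begin{theorem}\label{strong-thm}
Let $\sigma\in\M$. Suppose $G^*$ satisfies the weak maximum principle relative to $\sigma$, with constant $h$. Then the following statements are equivalent:
\begin{enumerate}
\item $\varkappa(\sigma)<\infty$.
\item Equation \eqref{eq} has a positive supersolution $u\in L^q(\sigma)$.
\end{enumerate}
If $\G\sigma>0$ $\sigma$-a.e., they are also equivalent to:
\begin{enumerate}
\item[(3)] Equation \eqref{eq} has a positive solution $u\in L^q(\sigma)$.
\end{enumerate}
Every positive supersolution satisfies
\begin{equation}\label{upper}
\varkappa(\sigma)\le h\,(1-q)^{-1/q}\,\Vert u\Vert_{L^q(\sigma)}^{1-q}.
\end{equation}
The solution in {\rm(3)} is unique, lies below every positive supersolution $\sigma$-a.e., and satisfies \eqref{two-sided}.
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1) Let $d\omega=u^qd\sigma$, so that $\G\omega\le u$ $\omega$-a.e. and $\Vert\omega\Vert=\Vert u\Vert^q_{L^q(\sigma)}$. By \eqref{weak11} and \eqref{kolm},
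$$\int(\G\nu)^q\,d\sigma=\int\Big(\frac{\G\nu}{u}\Big)^qd\omega\le\frac{h^q\,\Vert\nu\Vert^q\,\Vert\omega\Vert^{1-q}}{1-q}.$$
This is \eqref{upper}.

(1) $\Rightarrow$ (2) This is Gagliardo's iteration \cite{G}, and it works for every kernel. Fix a finite function $w>0$ in $L^q(\sigma)$, and $\varepsilon>0$. Let $u_0=0$ and $u_{j+1}=\G(u_j^qd\sigma)+\varepsilon w$. The numbers $a_j=\int u_j^q\,d\sigma$ satisfy
$$a_{j+1}\le\varkappa(\sigma)^qa_j^q+\varepsilon^q\int w^q\,d\sigma,$$
so they are bounded. Thus $u_j$ increases to a function $u^\varepsilon\in L^q(\sigma)$ with $u^\varepsilon=\G((u^\varepsilon)^qd\sigma)+\varepsilon w$.

(1) $\Rightarrow$ (3) As $\varepsilon\downarrow0$, the functions $u^\varepsilon$ decrease to a function $u$. By dominated convergence, $u$ satisfies \eqref{eq} $\sigma$-a.e. Let $Z=\{u=0\}$. Each $u^\varepsilon$ is a positive supersolution for the measure $\sigma_Z$, and $\Vert u^\varepsilon\Vert_{L^q(\sigma_Z)}\to0$. Hence $\varkappa(\sigma_Z)=0$ by \eqref{upper}. Exhausting $\sigma$ by finite measures, we get $\G\sigma=0$ $\sigma$-a.e. on $Z$. So $\sigma(Z)=0$.

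The implication (3) $\Rightarrow$ (2) is trivial. Taking $d\nu=u^qd\sigma$ in \eqref{strong} gives the lower bound in \eqref{two-sided}.

It remains to show that $v\le u$ $\sigma$-a.e. whenever $v\in L^q(\sigma)$ is a solution and $u$ is a positive supersolution. Put $d\omega=u^qd\sigma$, $\phi=v/u$, and $d\nu_t=(\phi^q-t^q)_+\,d\omega$. Then $\Vert\nu_t\Vert\le\int v^q\,d\sigma<\infty$, and
$$v=\G(\phi^qd\omega)\le t^qu+\G\nu_t\quad\sigma\text{-a.e.}$$
Let $t$ be so large that $t^q\le t/2$, and let $s\ge t$. Almost everywhere on $\{\phi>s\}$ we have $\G\nu_t>(s/2)u\ge(s/2)\G\omega$. By \eqref{weak11}, $\omega(\{\phi>s\})\le2h\Vert\nu_t\Vert/s$. Therefore
$$\Vert\nu_t\Vert=\int_t^\infty q\,s^{q-1}\omega(\{\phi>s\})\,ds\le\frac{2hq}{1-q}\,t^{q-1}\,\Vert\nu_t\Vert.$$
For large $t$ this forces $\nu_t=0$, so $\Lambda=\Vert\phi\Vert_{L^\infty(\sigma)}$ is finite. Now $v\le\Lambda^q\G\omega\le\Lambda^qu$ $\sigma$-a.e., which gives $\Lambda\le\Lambda^q$. Thus $\Lambda\le1$.
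\end{proof}

The hypothesis of Theorem \ref{strong-thm} cannot be weakened.

\begin{theorem}\label{converse-thm}
Let $G$ be any kernel, and let $C\ge1$. Suppose that $\varkappa(\sigma)\le C\Vert u\Vert^{1-q}_{L^q(\sigma)}$ for every $\sigma\in\Mb$ and every positive supersolution $u$. Then $G^*$ satisfies the weak maximum principle with constant $C$.
\end{theorem}

\begin{proof}
If not, Proposition \ref{ratio}(ii) gives $y$ and $\omega\in\Mb$ with $\G\omega<G(\cdot,y)$ $\omega$-a.e. and $\Vert\omega\Vert>C$. For large $M$, the set $F=\{\G\omega\le M,\ G(\cdot,y)\ge1/M\}$ has $\omega(F)>C$. Put $u=\min(G(\cdot,y),M)$ and $d\sigma=u^{-q}d\omega_F$. Then $\sigma$ is finite and $u$ is a positive supersolution. Hence
$$\omega(F)=\int u^q\,d\sigma\le\int(\G\delta_y)^q\,d\sigma\le\varkappa(\sigma)^q\le C^q\,\omega(F)^{1-q}.$$
This contradicts $\omega(F)>C$.
\end{proof}

\begin{remark}\label{rem-adj}
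The maximum principle for $G$ itself is not enough. On $\Omega=(0,1)$ let $G(x,y)=y^{-1/2}$ and $d\sigma=dx$. All potentials $\G\nu$ are constant, so $G$ satisfies the principle with $h=1$. The constant $2^{1/(1-q)}$ solves \eqref{eq}, and yet $\varkappa(\sigma)=\infty$.

On the other hand, Theorem \ref{strong-thm} applies with $h=1$ to every weighted Hardy kernel $G(x,y)=w(x)\chi_{\{y\le x\}}$ on $\R$. Indeed, $\G^*\lambda(y)=\int_{[y,\infty)}w\,d\lambda$ is bounded by its supremum over the support of $\lambda$.
\end{remark}

\begin{remark}
The uniqueness argument uses only \eqref{weak11} and the fact that $\G$ is monotone, subadditive and homogeneous. For the fractional maximal operator $M_\alpha$, the analogue of \eqref{weak11} with finite $\omega$ is contained in the proof of \cite[Theorem 3.1]{QV1}. So $u=M_\alpha(u^qd\sigma)$ has at most one positive solution in $L^q(\sigma)$. The same holds for the equation with the Poisson kernel in \cite[Theorem 4.1]{QV1}, directly by Theorem \ref{strong-thm}.
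\end{remark}

\subsection{Arbitrary Kernels}
Theorem \ref{converse-thm} uses a constant that does not depend on $\sigma$, and this cannot be dropped. Let $G(x,y)=g(x)g(y)$, where $g>0$ is bounded and $\inf g=0$. Point masses show that \eqref{wmp} fails. Nevertheless, each of (1), (2), (3) is equivalent to $g\in L^q(\sigma)$. The next theorem describes all kernels for which the equivalence holds with no control of constants.

Call $\omega\in\Mb$ \emph{admissible} if $0<\G\omega<\infty$ $\omega$-a.e.

\begin{theorem}\label{all-thm}
For any kernel $G$, the following statements are equivalent:
\begin{enumerate}
\item[(a)] For every $\sigma\in\M$ with $\G\sigma>0$ $\sigma$-a.e., statements {\rm(1)} and {\rm(2)} of Theorem \ref{strong-thm} are equivalent.
\item[(b)] For every $\sigma\in\M$, statement {\rm(3)} implies statement {\rm(1)}.
\item[(c)] For every admissible $\omega$ there is a constant $h=h(\omega)$ such that
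\begin{equation}\label{rem}
\sup_\Omega\G^*\lambda\le h\Big(\Vert\G^*\lambda\Vert_{L^\infty(\lambda)}+\int\G\omega\,d\lambda\Big)
\end{equation}
for all $\lambda\in\Mb$ with $\lambda\ll\omega$.
\end{enumerate}
In particular, {\rm(a)} and {\rm(b)} do not depend on $q$.
\end{theorem}

\begin{proof}
For admissible $\omega$, put
$$S(\omega)=\sup_{\Vert\nu\Vert\le1}\int\Big(\frac{\G\nu}{\G\omega}\Big)^qd\omega,\qquad H(x,y)=G(x,y)+\G\omega(x).$$
Then $\bH\nu=\G\nu+\Vert\nu\Vert\,\G\omega$ and $\bH^*\lambda=\G^*\lambda+\int\G\omega\,d\lambda$. So \eqref{rem} holds for some $h$ if and only if $H^*$ satisfies the weak maximum principle relative to $\omega$.

(c) $\Rightarrow$ (a) We know that (1) implies (2) for every kernel. Let $u$ be as in (2). Since $\G\sigma>0$ $\sigma$-a.e., the measure $d\omega=u^qd\sigma$ is admissible, and $\varkappa(\sigma)^q\le S(\omega)$. We have $\bH\nu\ge\G\nu$ and $\bH\omega=(1+\Vert\omega\Vert)\G\omega$. So \eqref{weak11} for $H$, together with \eqref{kolm}, gives $S(\omega)<\infty$.

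(a) $\Rightarrow$ (b) This holds because (3) implies both (2) and $\G\sigma>0$ $\sigma$-a.e.

(b) $\Rightarrow$ (c) If $\omega$ is admissible, then $u=\G\omega$ is a positive solution in $L^q(\sigma)$ for $d\sigma=u^{-q}d\omega$, and $\varkappa(\sigma)^q=S(\omega)$. Thus (b) says that $S$ is finite on all admissible measures.

Suppose \eqref{rem} fails, for every $h$, for some admissible $\omega$. Given $L>0$, apply Proposition \ref{ratio}(ii) to $H$ with constant $L+1$, and normalize the resulting measure. We obtain a point $y$ and a probability measure $\pi\le C\omega$ such that $(L+1)(\G\pi+\G\omega)<G(\cdot,y)+\G\omega$ $\pi$-a.e. Hence
\begin{equation}\label{hump}
G(\cdot,y)>L\,(\G\pi+\G\omega)\quad\pi\text{-a.e.}
\end{equation}

We now use a gliding hump construction, starting with $\varepsilon_1=1/2$. Suppose that $\varepsilon_k$ has been chosen for $k\le j$, and $\pi_k\le C_k\omega$ for $k<j$. Set
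$$D_j=2+\sum_{k<j}\varepsilon_kC_k,\qquad L_j=D_j\,(j/\varepsilon_j)^{1/q}.$$
Choose $y_j$ and $\pi_j\le C_j\omega$ satisfying \eqref{hump} with $L=L_j$. Then choose $0<\varepsilon_{j+1}\le\varepsilon_j/2$ so that $C_j\,S(\omega)\,(2\varepsilon_{j+1})^q\le1/2$.

The measure $\tilde\omega=\omega+\sum_k\varepsilon_k\pi_k$ is finite and has the same null sets as $\omega$. Since $S(\omega)<\infty$, we have $\G\tilde\omega<\infty$ $\omega$-a.e. So $\tilde\omega$ is admissible. The tail $\tau_j=\sum_{k>j}\varepsilon_k\pi_k$ has mass at most $2\varepsilon_{j+1}$, and Chebyshev's inequality gives
$$\pi_j(\{\G\tau_j>\G\omega\})\le C_j\,S(\omega)\,\Vert\tau_j\Vert^q\le1/2.$$
Therefore, on a set of $\pi_j$-measure at least $1/2$,
$$\G\tilde\omega\le D_j\,(\G\omega+\G\pi_j)\le(D_j/L_j)\,G(\cdot,y_j).$$
Testing with $\nu=\delta_{y_j}$, we get $S(\tilde\omega)\ge\frac12\varepsilon_j(L_j/D_j)^q=j/2$ for all $j$. This contradicts (b).
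\end{proof}

A single symmetric kernel violating (b) was constructed in \cite{QV2}. In fact every failure of the weak maximum principle leads to such an example, as long as the kernel is quasi-symmetric and bounded below.

\begin{cor}
Let $G$ be quasi-symmetric with $\inf G>0$; for instance, let $G$ be a positive lower semicontinuous quasi-symmetric kernel on a compact space. Then {\rm(a)} and {\rm(b)} hold if and only if $G$ satisfies the weak maximum principle.
\end{cor}

\begin{proof}
The principles for $G$ and $G^*$ are equivalent here, so sufficiency follows from Theorem \ref{strong-thm}. Conversely, assume (c), and let $\delta=\inf G$. If $\lambda\ne0$ and $\G^*\lambda\le1$ $\lambda$-a.e., then $\lambda$ is admissible and $\Vert\lambda\Vert\le1/\delta$. By \eqref{rem} with $\omega=\lambda$, the potential $\G^*\lambda$ is bounded on $\Omega$.

If \eqref{wmp} fails for every $h$, there are such measures $\lambda_j$ with $j\le B_j=\sup_\Omega\G^*\lambda_j<\infty$. The measure $\omega=\sum_j2^{-j}B_j^{-1}\lambda_j$ is admissible, and $\G\omega\le a$ in $\Omega$. Now \eqref{rem} gives $B_j\le h(\omega)(1+a/\delta)$ for all $j$, which is impossible.
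\end{proof}

\subsection{The One-Dimensional Case}
Two examples on the line show that the constants and the uniqueness class in Theorem \ref{strong-thm} are optimal.

\begin{example}\label{ex-sharp}
Let $G(x,y)=\min(x,y)$ on $\R_+=(0,\infty)$. Then $h=1$, and $\varkappa(\sigma)^q=\int x^q\,d\sigma$ by \cite[Proposition 2.7]{QV1}. For $\sigma=\delta_1$, equality holds on the left of \eqref{two-sided}.

For $0<\beta<1$, the function $u(x)=\min(x,x^\beta)$ is the potential of the probability measure
$$d\omega=-u''=(1-\beta)\,\delta_1+\beta(1-\beta)\,x^{\beta-2}\chi_{(1,\infty)}\,dx.$$
So $u$ solves \eqref{eq} with $d\sigma=u^{-q}d\omega$, and $\Vert u\Vert_{L^q(\sigma)}=1$. Moreover,
$$\varkappa(\sigma)^q=\int x^qu^{-q}\,d\omega=1-\beta+\frac\beta{1-q}\longrightarrow\frac1{1-q}\quad\text{as }\beta\to1.$$
Thus \eqref{upper} is sharp for $h=1$.

For $h>1$, adjoin an isolated point $p$, and set $G(x,p)=G(p,x)=hx$ and $G(p,p)=\infty$. If $\G\lambda\le1$ $\lambda$-a.e., then $\lambda(\{p\})=0$ and $\G\lambda(p)=h\lim_{x\to\infty}\G\lambda(x)\le h$. So the weak maximum principle holds with constant $h$. Testing with $\delta_p$ gives $\varkappa(\sigma)^q\ge h^q\int x^q\,d\sigma$. Hence \eqref{upper} is sharp for all $q$ and $h$, even among symmetric lower semicontinuous kernels.
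\end{example}

\begin{example}\label{ex-gauss}
On $\R$, let $G(x,y)=e^{-(x-y)^2}$ and $d\sigma=e^{-y^2}dy$. This kernel is radially decreasing, so it satisfies the weak maximum principle \cite[Theorem 2.6.2]{AH}. The equation $1-s^2=qs$ has roots $s_-<0<s_+<1$. For $s<1$,
$$\int_\R e^{-(x-y)^2+sy^2}\,dy=\Big(\frac\pi{1-s}\Big)^{1/2}e^{sx^2/(1-s)}.$$
It follows that both functions
$$u_\pm(x)=\Big(\frac\pi{1-s_\pm}\Big)^{\frac1{2(1-q)}}e^{(1+s_\pm)x^2/q}$$
solve \eqref{eq}. Only $u_-$ belongs to $L^q(\sigma)$. So the weak maximum principle does not give uniqueness outside $L^q(\sigma)$. (Gaussian solutions of such convolution equations are familiar from $p$-adic string theory; see \cite{VV}.)
\end{example}

\subsection{Weak-Type $(1,q)$-Inequality}
Let $\varkappa_w(\sigma)$ be the least constant in $\Vert\G\nu\Vert_{L^{q,\infty}(\sigma)}\le\varkappa_w\Vert\nu\Vert$, where $\Vert f\Vert_{L^{p,\infty}(\sigma)}=\sup_{t>0}t\,\sigma(\{f>t\})^{1/p}$. For quasi-symmetric kernels, the criterion below is part of \cite[Theorem 2.10]{QV1}. We use the same level sets as that paper, but no capacities.

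\begin{theorem}\label{weak-thm}
Let $\sigma\in\M$, $r=q/(1-q)$, and $A=\Vert\G\sigma\Vert_{L^{r,\infty}(\sigma)}$.
\begin{enumerate}
\item[(i)] If $G^*$ satisfies the weak maximum principle with constant $h$, then $\varkappa_w(\sigma)\le2^{1/q}hA$.
\item[(ii)] If $G$ satisfies the weak maximum principle with constant $b$, then $A\le2^{1/(1-q)}b^{r}\varkappa_w(\sigma)$.
\end{enumerate}
Under both hypotheses, $\varkappa_w(\sigma)<\infty$ if and only if $\G\sigma\in L^{r,\infty}(\sigma)$.
\end{theorem}

\begin{proof}
(i) We may assume $0<A<\infty$, by replacing $A=0$ with a small positive number, and $\nu\ne0$. For $s,t>0$, inequality \eqref{weak11} gives
$$\sigma(\{\G\nu>t\})\le\sigma(\{\G\sigma>s\})+\sigma(\{\G\nu>(t/s)\,\G\sigma\})\le(A/s)^r+hs\Vert\nu\Vert/t.$$
For $s=A^q\,(t/(h\Vert\nu\Vert))^{1-q}$, the right side equals $2(hA\Vert\nu\Vert/t)^q$.

(ii) By monotone convergence we may assume that $\sigma$ is finite. Let $E_t=\{\G\sigma>t\}$. The maximum principle gives $\G\sigma_{\Omega\setminus E_t}\le bt$ in $\Omega$. Hence
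$$\sigma(E_{2bt})\le\sigma(\{\G\sigma_{E_t}>bt\})\le\big(\varkappa_w(\sigma)\,\sigma(E_t)/(bt)\big)^q.$$
As $r-q=rq$, the function $D(t)=t^r\sigma(E_t)$ satisfies $D(2bt)\le CD(t)^q$, with $C=(2b)^r(\varkappa_w(\sigma)/b)^q$. Since $D$ is bounded on each interval $(0,T]$, it follows that $D\le C^{1/(1-q)}$. Thus $A\le C^{1/q}$, as claimed.
\end{proof}

\begin{remark}
Neither hypothesis can be omitted. The first kernel in Remark \ref{rem-adj} has $A<\infty=\varkappa_w(\sigma)$. For $G(x,y)=x^{-1/q}$ on $(0,1)$ and $d\sigma=dx$, the adjoint satisfies \eqref{wmp}, while $\varkappa_w(\sigma)=1$ and $A=\infty$.
\end{remark}

\section{Pointwise Estimates and Uniqueness}

Throughout this section $G>0$, and for each $x$ there is a point $z$ with $G(x,z)<\infty$. In view of Example \ref{ex-gauss}, uniqueness of all positive solutions requires a different hypothesis. We say that $G$ satisfies the \emph{weak domination principle} with constant $h\ge1$ if, for $\omega,\nu\in\Mb$,
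\begin{equation}\label{wdp}
\G\omega<\G\nu\quad\omega\text{-a.e.}\quad\Longrightarrow\quad\G\omega\le h\,\G\nu\quad\text{in }\Omega.
\end{equation}
By monotone convergence, \eqref{wdp} extends to $\omega\in\M$. Principles of this kind are used in \cite{GV} for one-sided estimates and in \cite{QV2} for existence.

\subsection{Kernels Satisfying the Domination Principle}
For $\sigma\in\M$, $\sigma\ne0$, define
$$\N\sigma(x)=\sup\Big\{\Big[\G\big((\G\nu)^qd\sigma\big)(x)\Big]^{\frac1{1-q}}\colon\ \nu\in\Mb,\ \G\nu(x)\le1\Big\}.$$
Thus $\N\sigma(x)^{(1-q)/q}$ is the best constant in a $(1,q)$-inequality in which both $\sigma$ and $\nu$ carry the weight $G(x,\cdot)$. Testing with a point mass shows that $\N\sigma>0$ everywhere. By homogeneity and monotone convergence,
\begin{equation}\label{key}
\G\big((\G\nu)^qd\sigma\big)(x)\le\N\sigma(x)^{1-q}\,\G\nu(x)^q
\end{equation}
for every Borel measure $\nu$ with $\G\nu(x)<\infty$. (Such a measure is $\sigma$-finite, since $G>0$.) For quasi-metric kernels, Verbitsky \cite{V1} proved an inequality of the form \eqref{key}, with a potential built from the constants $\varkappa(\sigma_B)$ over balls $B$. Our potential is by definition the smallest one for which \eqref{key} holds. The point is that it also bounds solutions from below.

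Given a Borel function $f\ge0$, consider the equation
\begin{equation}\label{eqf}
u=\G(u^qd\sigma)+f\quad\sigma\text{-a.e.}
\end{equation}
Positive solutions and supersolutions are defined as before, with no integrability condition. A \emph{subsolution} is a Borel function $v\ge0$ with $v\le\G(v^qd\sigma)+f<\infty$ $\sigma$-a.e.

\begin{theorem}\label{point-thm}
Suppose $G$ satisfies \eqref{wdp}, and put $c=(1-q)^{\frac1{1-q}}h^{-\frac q{1-q}}$.
\begin{enumerate}
\item[(i)] Equation \eqref{eqf} has a positive solution if and only if
$$\N\sigma(x_0)+\G(f^qd\sigma)(x_0)<\infty\quad\text{for some }x_0\in\Omega.$$
\item[(ii)] Every subsolution lies below every positive supersolution $\sigma$-a.e. In particular, the positive solution is unique.
\item[(iii)] At every point of $\Omega$, the positive solution satisfies
\begin{equation}\label{point}
\max\big\{c\,\N\sigma,\ \G(f^qd\sigma)\big\}\le\G(u^qd\sigma)\le\N\sigma+\frac{\G(f^qd\sigma)}{1-q}.
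\end{equation}
\end{enumerate}
Conversely, let $G$ be finite off the diagonal, and let $0<c\le1$. If $\G(u^qd\sigma)\ge c\,\N\sigma$ in $\Omega$ for every $\sigma\ne0$ and every positive solution of \eqref{eq}, then \eqref{wdp} holds with $h=c^{-(1-q)/q}$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $u$ be a positive supersolution of \eqref{eqf}, and let $d\omega=u^qd\sigma$. Clearly $\G\omega\ge\G(f^qd\sigma)$. Fix $x$ with $\G\omega(x)<\infty$, and $\nu\in\Mb$ with $\G\nu(x)\le1$. Put $E_t=\{\G\nu>tu\}$. Then $\G\omega_{E_t}\le u<\G\nu/t$ $\omega$-a.e. on $E_t$, so \eqref{wdp} gives
$$\int_{E_t}G(x,y)\,d\omega(y)\le h/t.$$
Apply \eqref{kolm} to $\phi=\G\nu/u$ and $d\tau=G(x,\cdot)\,d\omega$. The result is
$$\G\big((\G\nu)^qd\sigma\big)(x)\le\frac{h^q}{1-q}\,\G\omega(x)^{1-q}.$$
Taking the supremum over $\nu$, we find $\G\omega(x)\ge c\,\N\sigma(x)$. So the lower bound in \eqref{point} holds everywhere, for every positive supersolution. Since $\G\omega<\infty$ $\sigma$-a.e., the condition in (i) is necessary.

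\emph{Upper bound.} Let $w$ be the potential of a measure, with $w(x)<\infty$. By \eqref{key} and Young's inequality,
\begin{equation}\label{young}
\G\big((w+f)^qd\sigma\big)(x)\le q\,w(x)+(1-q)\,U(x),\qquad U=\N\sigma+\frac{\G(f^qd\sigma)}{1-q}.
\end{equation}
If $v$ is a subsolution and $w=\G(v^qd\sigma)$, the left side is at least $w(x)$. Hence $w\le U$ wherever $w$ is finite, and in particular $\sigma$-a.e.

\emph{Comparison.} For a subsolution $v$ and a positive supersolution $u$, the two bounds give $v\le Cu$ $\sigma$-a.e., with $C=c^{-1}+(1-q)^{-1}>1$. Substituting into the equation yields $v\le C^qu$. By induction $v\le C^{q^j}u$ for all $j$, which proves (ii).

\emph{Existence.} Suppose $U(x_0)<\infty$, and pick $z$ with $G(x_0,z)<\infty$. Let $f_\varepsilon=f+\varepsilon G(\cdot,z)$, and define $U_\varepsilon$ like $U$, with $f_\varepsilon$ in place of $f$. By \eqref{key}, $U_\varepsilon(x_0)$ is finite and tends to $U(x_0)$ as $\varepsilon\downarrow0$. Put
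$$w_0=0,\qquad w_{j+1}=\G\big((w_j+f_\varepsilon)^qd\sigma\big).$$
This sequence increases, and $w_j(x_0)\le U_\varepsilon(x_0)$ by \eqref{young} and induction. The limit $u^\varepsilon=\lim_jw_j+f_\varepsilon$ is positive and satisfies
$$u^\varepsilon=\G\big((u^\varepsilon)^qd\sigma\big)+f_\varepsilon,\qquad\G\big((u^\varepsilon)^qd\sigma\big)(x_0)\le U_\varepsilon(x_0).$$
Since $G(x_0,\cdot)>0$, it follows that $u^\varepsilon<\infty$ $\sigma$-a.e. The lower bound therefore applies, and $u^\varepsilon\ge c\,\N\sigma$.

As $\varepsilon\downarrow0$, the functions $u^\varepsilon$ decrease to a function $u\ge c\,\N\sigma>0$. By dominated convergence $u$ solves \eqref{eqf}, and $\G(u^qd\sigma)(x_0)\le U(x_0)$. This proves (i). By uniqueness, $\G(u^qd\sigma)$ does not depend on the choice of $x_0$. So the upper bound in \eqref{point} holds wherever $U<\infty$, and hence everywhere.

\emph{The converse.} Let $\omega\ne0$ and $\nu$ satisfy the hypothesis of \eqref{wdp}, and let $\G\nu(x)<\infty$. If $G(x,x)=\infty$, then $\omega(\{x\})=0$, because $\G\omega<\infty$ $\omega$-a.e. Thus $G(x,\cdot)<\infty$ $\omega$-a.e., and by monotone convergence we may assume $\G\omega(x)<\infty$. The function $u=\G\omega$ is a positive solution of \eqref{eq} for $d\sigma=u^{-q}d\omega$. By \eqref{key},
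$$u(x)\le\G\big((\G\nu)^qd\sigma\big)(x)\le\big(u(x)/c\big)^{1-q}\,\G\nu(x)^q.$$
So $\G\omega(x)\le c^{-(1-q)/q}\,\G\nu(x)$.
\end{proof}

\begin{remark}
For one fixed $\nu$, the lower bound is a form of the estimate of Grigor'yan and Verbitsky \cite[Theorem 1.3]{GV}, applied to the kernel modified by $\G\nu$. The use of Young's inequality follows \cite{V1}. The passage from two-sided bounds to uniqueness is attributed there to F.~Nazarov.
\end{remark}

\begin{remark}
Part (ii) extends to $u=\sum_{i=1}^m\G(u^{q_i}d\sigma_i)+f$ with $0<q_i<1$ and $\sigma_i\ne0$, understood almost everywhere for $\sum\sigma_i$. This is the equation studied in \cite{SHS}. Let
$$W_u=\sum_i\G(u^{q_i}d\sigma_i),\qquad P=\sum_i\big[\N_{q_i}\sigma_i+\G(f^{q_i}d\sigma_i)\big],$$
where the subscript of $\N$ indicates the exponent. The lower bound, applied to each term, gives $P\le CW_u$ for a positive supersolution $u$. For a subsolution $v$, \eqref{key} gives
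$$W_v\le\sum_i(\N_{q_i}\sigma_i)^{1-q_i}W_v^{q_i}+P$$
almost everywhere, so $W_v\le CP$ by Young's inequality. Thus $v\le C'u$, and we iterate with the exponent $\max q_i$.
\end{remark}

\subsection{Green Functions in Arbitrary Domains}
Lemma \ref{dual} reduces \eqref{wdp} to the case of a point mass.

\begin{lemma}\label{elem}
Suppose that $\G^*\lambda\le h\,G(x,\cdot)$ in $\Omega$ whenever $x\in\Omega$, $\lambda\in\Mb$ has compact support $K$, $\G^*\lambda$ is bounded on $K$, and $\G^*\lambda<G(x,\cdot)$ on $K$. Then $G$ satisfies \eqref{wdp}.
\end{lemma}

\begin{proof}
By inner regularity and monotone convergence, the assumption extends to all $\lambda\in\Mb$ with $\G^*\lambda<G(x,\cdot)$ $\lambda$-a.e. Let $\G\omega<\G\nu$ $\omega$-a.e., and let $0\le A<\G\omega(x)$. Lemma \ref{dual}, with $m=G(x,\cdot)$ and $v=\G\nu$, gives such a $\lambda$ with
$$A<\int\G\nu\,d\lambda=\int\G^*\lambda\,d\nu\le h\,\G\nu(x).\qedhere$$
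\end{proof}

Let $\Omega\subseteq\R^n$, $n\ge2$, be a domain in which $(-\Delta)^{\alpha/2}$, $0<\alpha\le2$, has a positive Green function $G$. The classical domination principle states that if $\lambda$ has compact support and finite energy, $\nu$ is finite, and $\G\lambda\le\G\nu$ $\lambda$-a.e., then $\G\lambda\le\G\nu$ in $\Omega$. See \cite[1.V.10]{D} for $\alpha=2$; for $\alpha<2$ see \cite[Section 4]{FZ}, and also \cite[Section 2]{QV2}, \cite[Section 1]{GV}. By Lemma \ref{elem}, \eqref{wdp} holds with $h=1$.

As in \cite{V1}, the problem
\begin{equation}\label{pde}
(-\Delta)^{\alpha/2}u=\sigma u^q+\mu\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c,
\end{equation}
is understood as $u=\G(u^qd\sigma)+\G\mu$ in $\Omega$, with $0<u<\infty$ $\sigma$-a.e.

\begin{cor}\label{green}
Let $\Omega$ be any such domain, and let $\sigma\ne0$ and $\mu$ be locally finite positive measures in $\Omega$. Then \eqref{pde} has a positive solution if and only if $\N\sigma+\G\mu\not\equiv+\infty$. The solution is unique, and
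\begin{equation}\label{green-est}
(1-q)^{\frac1{1-q}}\,\N\sigma+\G\mu\le u\le\N\sigma+\frac{\G\mu}{1-q}\quad\text{in }\Omega.
\end{equation}
\end{cor}

\begin{proof}
Apply Theorem \ref{point-thm} with $f=\G\mu$. It gives uniqueness and the lower bound, and the lower bound shows that the condition is necessary. Suppose $\N\sigma(x)+\G\mu(x)<\infty$. Then $\G(f^qd\sigma)(x)<\infty$ by \eqref{key}. So the solution exists, and $u(x)<\infty$ by \eqref{point}. Now \eqref{key} with $d\nu=u^qd\sigma+d\mu$ yields
$$u(x)\le\N\sigma(x)^{1-q}u(x)^q+\G\mu(x)\le(1-q)\,\N\sigma(x)+q\,u(x)+\G\mu(x),$$
which is the upper bound.
\end{proof}

For $\alpha=2$, every nonnegative superharmonic function is an increasing limit of potentials of finite measures. This gives the formula for $\N\sigma$ stated in the Introduction.

\begin{remark}
For $h=1$ and $f=0$, both constants in \eqref{point} are sharp. The kernel $\min(x,y)$ on $\R_+$ satisfies \eqref{wdp} with $h=1$. Indeed, if $\lambda$ has compact support, then $\G\nu-\G\lambda$ vanishes at $0$, is concave on the intervals complementary to the support, and is nondecreasing on the unbounded one.

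For $\sigma=\delta_1$ we have $u(1)=\N\sigma(1)=1$. Next let $u(x)=\min(x^\beta,1)$ and $d\sigma=u^{-q}(-u'')$, where $0<\beta<1$. Then $u$ solves \eqref{eq}, and $u(1)=1$. Testing with $\nu=\delta_z/z$ and letting $z\downarrow0$, we obtain
$$\N\sigma(1)^{1-q}\ge\G\sigma(1)=\beta+\frac{1-\beta}{1-q}\longrightarrow\frac1{1-q}\quad\text{as }\beta\to0.$$
\end{remark}

\begin{remark}
Theorem \ref{point-thm} contains the uniqueness theorems of \cite{V1}. The hypothesis of Lemma \ref{elem} is unchanged when $G(x,y)$ is divided by $m(x)m(y)$, with $m$ continuous and positive. So it is enough to verify it for quasi-metric kernels. These are the symmetric kernels for which $d=1/G$ satisfies the triangle inequality with a constant $\kappa$. They obey Ptolemy's inequality (see \cite[Section 3]{QV2}),
$$d(y,w)\,d(x,z)\le4\kappa^2\big[d(x,y)\,d(z,w)+d(x,w)\,d(z,y)\big].$$
Let $\G\lambda<G(\cdot,z)$ $\lambda$-a.e., and let $d(x,z)>0$. The zero sets of $d(x,\cdot)$ and $d(z,\cdot)$ are $\lambda$-null, since $G=\infty$ on the square of each. By monotone convergence, we may assume that $\lambda$ is carried by a set $E$ on which $\G\lambda<G(\cdot,z)<\infty$ and $\theta=d(x,\cdot)/d(z,\cdot)$ has a positive infimum. Choose $w\in E$ with $\theta(w)\le2\inf_E\theta$. Ptolemy's inequality gives
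$$G(x,y)\le12\kappa^2\,G(x,z)\,G(w,y)/G(w,z),\qquad y\in E.$$
Integrating against $\lambda$, we get $\G\lambda(x)\le12\kappa^2\,G(x,z)$, as required.
\end{remark}

\end{document}
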